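\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,inner=2.4cm,outer=2.4cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\dd{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$\Omega$-Results for Polynomial Exponential Sums]{$\Omega$-Results for Polynomial Exponential Sums\\ Related to Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Wilton's square-root bound for linear exponential sums weighted by Hecke eigenvalues has no analogue for quadratic phases. For every large $x$, some sum $\sum_{m\leq x}\lambda(m)e(\alpha m^2+\beta m)$ has size $\gg x^{7/12}$. Square-root cancellation also fails, for suitable $\beta$, at every fixed $\alpha$ with irrationality exponent greater than four. It fails for a dense set of fixed pairs $(\alpha,\beta)$, for certain rational phases with denominator of size $x^{1/2}$, and in $L^p$-mean for $p>28$. For smooth sums with prime cube denominators the exponent $7/12$ is best possible. The first result extends to polynomials of any degree $d\geq2$ and to cusp forms on $\mathrm{GL}_n$.
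\end{abstract}

\maketitle

\section{Introduction}

\noindent Fourier coefficients of cusp forms are expected to correlate very little with simple oscillating sequences, and polynomial phases provide the most basic test of this expectation. Let $f$ be a holomorphic Hecke eigenform of weight $\kappa$ for $\mathrm{SL}_2(\mathbb Z)$, with Fourier expansion\footnote{We write $e(z)=e^{2\pi iz}$.}
\[
f(z)=\sum_{m=1}^\infty\lambda(m)\,m^{(\kappa-1)/2}e(mz),\qquad\lambda(1)=1.
\]
This paper is concerned with the size of the sums
\[
S(x;\alpha,\beta):=\sum_{m\leq x}\lambda(m)\,e(\alpha m^2+\beta m),\qquad\alpha,\beta\in\mathbb R,
\]
and of their analogues in higher degree and higher rank.

For $\alpha=0$ the order of magnitude is known. Wilton \cite{Wilton} proved that $S(x;0,\beta)\ll x^{1/2}\log x$ uniformly in $\beta$, and Jutila \cite{Jutila-Ramanujan} removed the logarithm. This cannot be improved, because Parseval's identity and the Rankin--Selberg theory give
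\begin{equation}\label{parseval}
\int\limits_0^1|S(x;\alpha,\beta)|^2\dd\beta\asymp x
\end{equation}
for every $\alpha$. The quadratic case is much harder. Pitt \cite{Pitt} obtained the first uniform power saving, $S(x;\alpha,\beta)\ll_\eps x^{15/16+\eps}$, and Liu and Ren \cite{Liu-Ren} lowered the exponent to $7/8$. The dependence on the form is studied in \cite{Hou,Sun-Wang}. In the opposite direction we know of no earlier lower bound beyond the one implied by \eqref{parseval}.

The basic question left open by these works is whether Wilton's estimate extends to quadratic phases, that is, whether
\begin{equation}\label{question}
S(x;\alpha,\beta)\ll_\eps x^{1/2+\eps}\qquad\text{uniformly in }\alpha,\beta\in\mathbb R.
\end{equation}
We have not seen \eqref{question} recorded as a formal conjecture, but it is what the usual heuristics predict. It holds with high probability when the numbers $\lambda(m)$ are replaced by independent random signs. Moreover, the obstruction to such a bound for ordinary Weyl sums, the main term on the major arcs, is absent for cusp forms. Our purpose is to show that \eqref{question} is false by a power of $x$.

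The cause is the phenomenon of resonance. The sequence $\lambda(m)$ contains the waves $m^{-1/4}e(\pm2\sqrt m)$, in the sense that smooth sums of $\lambda(m)e(\mp2\sqrt m)$ of length $x$ have order $x^{3/4}$. Results of this type go back to Hardy \cite{Hardy}. For cusp forms see \cite[Appendix C]{ILS}, and for higher rank and more general $L$-functions see \cite{Ren-Ye,KP}. Ernvall-Hyt\"onen and Karppinen \cite{EK} used the resonance to produce large short linear sums, and this was extended to $\mathrm{GL}_n$ in \cite{EJV}. The point there is that $2\sqrt y$ stays within $O(1)$ of its tangent line at $x$ on a segment of length $x^{3/4}$. Such a segment contributes $x^{-1/4}x^{3/4}=x^{1/2}$, which is exactly what Wilton's estimate allows. We use the same device with a Taylor polynomial of higher degree. The osculating parabola follows $2\sqrt y$ for a distance $x^{5/6}$, and the contribution becomes $x^{-1/4}x^{5/6}=x^{7/12}$.

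The polynomials found in this way have tiny coefficients, so one might hope to rescue \eqref{question} by discarding a neighbourhood of $\alpha=0$, or by fixing the phase. Most of our results show that this does not help. A resonance is attached to every reduced fraction $c/q$, and we combine the resonances with a common denominator $q$ so that they add up in phase. The resulting periodic weight is a complete or incomplete Kloosterman sum, which we expand into quadratic phases modulo $q$. For general $q$ Parseval's identity controls the cost of this expansion. When $q$ is a cube, a suitable incomplete Kloosterman sum is itself a quadratic phase on an arithmetic progression. This is an arithmetic counterpart of the osculating parabola, and it leads to the same exponent $7/12$. Degenerate critical points of this kind, both real and $p$-adic, are familiar from the study of large values of Whittaker functions \cite{Templier,Assing}.

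For these arguments we need the resonance uniformly in $q$. We derive it from the Voronoi identity for a Riesz mean of high order, in the manner of Chandrasekharan and Narasimhan \cite{CN}. The dual series then converges absolutely, and its leading asymptotics suffice. Riesz means of additively twisted sums, combined with a summation over the numerators of the twist, were used by J\"a\"asaari \cite{Jaasaari} to obtain $\Omega$-results for linear sums on $\mathrm{GL}_3$, and we employ both techniques.

\section{The main results}

\noindent We write $F\ll G$ or $F=O(G)$ when $|F|\leq C|G|$ for some constant $C$, and $F\asymp G$ when $F\ll G\ll F$. The statement $F=\Omega(G)$ means that $\limsup_{x\to\infty}|F(x)/G(x)|>0$. All constants may depend on the underlying cusp form.

Our first theorem answers the question \eqref{question}. We state it for a cuspidal automorphic representation $\pi$ of $\mathrm{GL}_n$ over $\mathbb Q$ whose central character has finite order, and we write $\lambda_\pi(m)$ for the coefficients of its standard $L$-function. This covers holomorphic newforms of any level and Hecke--Maass cusp forms for $\mathrm{SL}_n(\mathbb Z)$.

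\begin{theorem}\label{thm-uniform}
Let $n\geq2$ and $d\geq2$. For every sufficiently large $x$ there is a real polynomial $P$ of degree at most $d$ such that
\[
\left|\sum_{m\leq x}\lambda_\pi(m)\,e(P(m))\right|\gg_d x^{\frac12+\frac{d-1}{2n(d+1)}}.
\]
In particular, for every sufficiently large $x$,
\[
\max_{\alpha,\beta\in\mathbb R}|S(x;\alpha,\beta)|\gg x^{7/12}.
\]
\end{theorem}

\noindent Thus on $\mathrm{GL}_n$ the square-root bound, which is expected for linear phases (see \cite{Miller}), fails in every higher degree. For $n=2$ the exponent tends to $3/4$ as $d\to\infty$.

The remaining theorems concern the holomorphic form $f$. The large values are frequent enough to dominate the high moments.

\begin{theorem}\label{thm-moments}
For every $p\geq1$ and all sufficiently large $x$ we have
\[
\int\limits_0^1\!\!\int\limits_0^1|S(x;\alpha,\beta)|^p\dd\alpha\dd\beta\gg_p x^{7p/12-7/3}.
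\]
\end{theorem}

\noindent This exceeds $x^{p/2}$ by a power of $x$ as soon as $p>28$. Next we keep the leading coefficient fixed.

\begin{theorem}\label{thm-alpha}
Let $\tau>4$, and let $\alpha$ be an irrational number such that $|\alpha-h/q|\leq q^{-\tau}$ for infinitely many fractions $h/q$. Then
\[
\max_{\beta\in\mathbb R}|S(x;\alpha,\beta)|=\Omega\left(x^{\frac7{12}-\frac1{4(\tau-1)}}(\log\log x)^{-1/2}\right).
\]
\end{theorem}

\noindent The exponent is larger than $1/2$ for every $\tau>4$. By the Jarn\'{\i}k--Besicovitch theorem, the numbers $\alpha$ to which the theorem applies for some $\tau>4$ form a set of Hausdorff dimension $1/2$. One can also fix both coefficients.

\begin{theorem}\label{thm-pair}
There is a dense $G_\delta$ set of pairs $(\alpha,\beta)\in\mathbb R^2$ for which
\[
S(x;\alpha,\beta)=\Omega\left(x^{7/12}/\log x\right).
\]
\end{theorem}

\noindent The following result produces large values at reduced fractions whose denominator has size $x^{1/2}$. For these we also have a matching upper bound.

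\begin{theorem}\label{thm-rational}
Let $r$ be an odd positive integer and put $q=r^3$.
\begin{enumerate}
\item There are a constant $C\geq1$ and a smooth function $w$ supported in $[1,2]$, both depending only on $f$, with the following property. If $X=Cq^2$ and $4h\equiv-1\pmod r$, then for some integer $j$ we have
\[
\left|\sum_m\lambda(m)\,e\!\left(\frac{hm^2+jm}q\right)w\!\left(\frac mX\right)\right|\gg X^{7/12},
\]
and $|S(x;h/q,j/q)|\gg x^{7/12}$ for some $x\in[X,2X]$.
\item Suppose that $r$ is a prime, $r\nmid h$ and $X\geq q^2$. Then for every integer $j$ and every smooth function $w$ supported in $[1,2]$,
\[
\sum_m\lambda(m)\,e\!\left(\frac{hm^2+jm}q\right)w\!\left(\frac mX\right)\ll_w q^{1/6}X^{1/2}\leq X^{7/12}.
\]
\end{enumerate}
\end{theorem}

\noindent Finally, the method is not restricted to polynomials. For fixed $\eta\neq0$ and $0<\theta<1$, Godber \cite{Godber} bounded the sum in the next theorem by $O_\eps(x^{1/2+\theta/2+\eps})$, uniformly in $\beta$. We show that some loss over $x^{1/2}$ is unavoidable when $\theta<1/2$.

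\begin{theorem}\label{thm-power}
Fix a real number $\eta\neq0$ and $0<\theta<1/2$. For all sufficiently large $x$,
\[
\max_{\beta\in\mathbb R}\left|\sum_{m\leq x}\lambda(m)\,e(\eta m^\theta+\beta m)\right|\gg_{\eta,\theta}x^{1/2+\theta/6}.
\]
\end{theorem}

\noindent We do not determine the true exponent in the uniform problem for $S(x;\alpha,\beta)$. It lies between $7/12$ and $7/8$. Our construction needs the linear term, so it says nothing about the sums $S(x;\alpha,0)$.

The functional equations that we use are recalled in Section 4, and the identity for Riesz means is derived in Section 5. Section 6 contains the resonance formula and the passage to sharp cut-offs. Theorems \ref{thm-uniform} and \ref{thm-moments} are proved in Section 7, Theorems \ref{thm-alpha}, \ref{thm-pair} and \ref{thm-power} in Section 8, and Theorem \ref{thm-rational} in Section 9.

\section{Notation}

\noindent Subscripts on $\ll$ and $O$ indicate further parameters on which the constants may depend. The constants never depend on a modulus $q$ or on a residue class modulo $q$ unless this is indicated. We write $s=\sigma+it$, and $\int_{(\sigma)}$ is an integral over the vertical line with real part $\sigma$. The group of reduced residue classes modulo $q$ is $\mathbb Z_q^\times$, its order is $\varphi(q)$, and $\overline c$ is the inverse of $c$ in it. We put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\widehat V(\xi)=\int V(u)e(-\xi u)\dd u$.

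\section{Standard and additively twisted $L$-functions of cusp forms}

\noindent Let $\pi$ be as in Theorem \ref{thm-uniform}, with conductor $N$, root number $\epsilon_\pi$ and archimedean parameters $\mu_1,\ldots,\mu_n$. The facts that we need can be found in \cite[Chapter 5]{IK}. The series $\sum\lambda_\pi(m)m^{-s}$ converges absolutely for $\sigma>1$, and $\Re\mu_j>-1$ for every $j$. Since the central character has finite order, $\sum_j\Im\mu_j=0$. Put
\[
\gamma(s):=\prod_{j=1}^n\frac{\Gamma_{\mathbb R}(1-s+\overline{\mu_j})}{\Gamma_{\mathbb R}(s+\mu_j)}.
\]
This function is holomorphic for $\sigma\leq0$. By Stirling's formula there are constants $\omega_\pm$ of modulus one such that, in any fixed vertical strip in $\sigma\leq0$,
\begin{equation}\label{stirling}
\gamma(s)=\omega_\pm\left(\frac{|t|}{2\pi}\right)^{n(1/2-s)}e^{int}\left(1+O\!\left(\frac1{|t|}\right)\right)\qquad(\pm t\geq1).
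\end{equation}

We shall work with sequences $a(m)$, $b(m)$ and a number $Q\geq1$ with the following properties. We have $|a(m)|=|b(m)|=|\lambda_\pi(m)|$, the series $D(s)=\sum a(m)m^{-s}$ continues to an entire function of polynomial growth in vertical strips, and
\begin{equation}\label{FE}
D(s)=Q^{1/2-s}\gamma(s)\sum_{m=1}^\infty\frac{b(m)}{m^{1-s}}\qquad(\sigma<0).
\end{equation}
Two cases will occur.
\begin{itemize}
\item[(A)] The standard $L$-function of $\pi$. Here $a(m)=\lambda_\pi(m)$, $b(m)=\epsilon_\pi\overline{\lambda_\pi(m)}$ and $Q=N$.
\item[(B)] An additive twist of $f$ by a reduced fraction $c/q$. Here $n=2$, the parameters $\mu_j$ are $(\kappa\pm1)/2$, and
\[
a(m)=\lambda(m)\,e\!\left(\frac{mc}q\right),\qquad b(m)=i^\kappa\lambda(m)\,e\!\left(-\frac{m\overline c}q\right),\qquad Q=q^2.
\]
For this functional equation see \cite[Chapter 1]{Jutila-lectures}.
\end{itemize}
In case (B) the function $\gamma$ does not depend on $c$ or $q$. For this reason the estimates of the next two sections are uniform in the twist.

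\section{Voronoi identities for Riesz means}

\noindent We use the Riesz mean of order $n+1$,
\[
A(y):=\frac1{(n+1)!}\sum_{m\leq y}a(m)\,(y-m)^{n+1}.
\]
The kernel in its Voronoi identity is
\[
I(z):=\frac1{2\pi i}\int\limits_{(-1/2)}\frac{\gamma(s)\,z^s}{s(s+1)\cdots(s+n+1)}\dd s\qquad(z>0).
\]
By \eqref{stirling} the integrand is $O(z^{-1/2}(1+|t|)^{-2})$.

\begin{lemma}\label{kernel}
There are constants $c_0$, $c_+$, $c_-$, depending only on $\gamma$ and with $c_\pm\neq0$, such that the function $\mathscr J(z):=I(z)-c_0/z$ satisfies
\[
\mathscr J(z)=z^{-\frac12-\frac3{2n}}\left(\sum_\pm c_\pm\,e\bigl(\pm nz^{1/n}\bigr)+O\bigl(z^{-\frac1{4n}}\bigr)\right)\qquad(z\geq1).
\]
\end{lemma}

\begin{proof}
Put $\sigma_1=1/2+7/(4n)$. This number is less than $2$ and is different from $1$. In the strip $-\sigma_1\leq\sigma\leq-1/2$ the integrand is $O_z(|t|^{-1/4})$ for $|t|\geq1$. We may therefore move the contour to $\sigma=-\sigma_1$, understanding the new integral as a limit of symmetric truncations. The only pole that can be crossed is $s=-1$, and its residue has the form $c_0/z$.

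Write $t_0=2\pi z^{1/n}$. By \eqref{stirling}, on the new line and for $\pm t\geq1$ the integrand equals
\[
\omega'_\pm\,z^{-\sigma_1}|t|^{-1/4}\exp\!\left(int\left(1+\log\frac{t_0}{|t|}\right)\right)+O\bigl(z^{-\sigma_1}|t|^{-5/4}\bigr),
\]
where $\omega'_\pm$ are non-zero constants. The error term and the range $|t|\leq1$ contribute $O(z^{-\sigma_1})$.

For $t>0$ the phase has derivative $n\log(t_0/t)$ and second derivative $-n/t$. Use a smooth cut-off which is supported in $[t_0/2,2t_0]$ and equals one on $[3t_0/4,3t_0/2]$. To the part inside the cut-off we apply the method of stationary phase. The rest is $O(1)$ by the first derivative test. This gives
\[
\int\limits_1^\infty t^{-1/4}\exp\!\left(int\left(1+\log\frac{t_0}t\right)\right)\mathrm dt=\sqrt{\frac{2\pi}n}\;t_0^{1/4}\,e^{i(nt_0-\pi/4)}+O(1).
\]
The corresponding integral over negative $t$ is the complex conjugate of this one. Since $-\sigma_1+1/(4n)=-1/2-3/(2n)$, the lemma follows.
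\end{proof}

\noindent From now on we write
\[
\cT(y):=(y/Q)^{1/n}.
\]

\begin{proposition}\label{riesz}
There is a polynomial $p$ of degree at most $n+1$ such that the function $\widetilde A:=A-p$ satisfies
\begin{equation}\label{riesz-exact}
\widetilde A(y)=Q^{1/2}y^{n+1}\sum_{m=1}^\infty\frac{b(m)}m\,\mathscr J\!\left(\frac{my}Q\right)
\end{equation}
for $y\geq Q$. In the same range,
\begin{equation}\label{riesz-approx}
\widetilde A(y)=\left(\frac y{\cT(y)}\right)^{n+\frac32}\left(\sum_{m=1}^\infty\frac{b(m)}{m^{\frac32+\frac3{2n}}}\sum_\pm c_\pm\,e\bigl(\pm nm^{1/n}\cT(y)\bigr)+O\bigl(\cT(y)^{-1/4}\bigr)\right).
\end{equation}
For every smooth function $g$ with compact support in $(0,\infty)$ we have
\begin{equation}\label{pairing}
\sum_m a(m)\,g(m)=(-1)^n\int\limits_0^\infty\widetilde A(y)\,g^{(n+2)}(y)\dd y.
\end{equation}
\end{proposition}

\begin{proof}
Perron's formula for Riesz means reads
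\[
A(y)=\frac1{2\pi i}\int\limits_{(2)}\frac{D(s)\,y^{s+n+1}}{s(s+1)\cdots(s+n+1)}\dd s.
\]
By \eqref{stirling}, \eqref{FE} and the Phragm\'en--Lindel\"of principle, $D(s)\ll_Q(1+|t|)^n$ for $-1/2\leq\sigma\leq2$. Hence we may move the contour to $\sigma=-1/2$, crossing only the pole at $s=0$. We then insert \eqref{FE} and integrate termwise, which absolute convergence permits. The result is
\[
A(y)=\frac{D(0)\,y^{n+1}}{(n+1)!}+Q^{1/2}y^{n+1}\sum_{m=1}^\infty\frac{b(m)}m\,I\!\left(\frac{my}Q\right).
\]
The term $c_0/z$ in $I(z)$ contributes a constant multiple of $y^n$, so \eqref{riesz-exact} holds. Inserting Lemma \ref{kernel} gives \eqref{riesz-approx}, because
\[
Q^{1/2}y^{n+1}(y/Q)^{-\frac12-\frac3{2n}}=(y/\cT(y))^{n+\frac32}
\]
and $\sum|\lambda_\pi(m)|m^{-3/2}<\infty$. Finally, the distributional derivative of $\widetilde A$ of order $n+2$ is $\sum a(m)\delta_m$, and this is \eqref{pairing}.
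\end{proof}

\section{Resonances over short segments}

\noindent Fix a smooth function $W\geq0$ supported in $[0,1]$ with $\int W=1$, and fix an integer $d\geq2$. Constants in this section may depend on $d$. Given $X\geq Q$, we put
\begin{equation}\label{parameters}
T:=\cT(X),\qquad H:=XT^{-\frac1{d+1}},\qquad g_\pm(y):=W\!\left(\frac{y-X}H\right)e\bigl(\mp n\cT(y)\bigr).
\end{equation}
Thus $H\leq X$, and $\cT(y)\asymp T$ on the support of $g_\pm$. We also put
\begin{equation}\label{M-size}
M:=\int\limits_X^{X+H}\left(\frac{\cT(y)}y\right)^{1/2}W\!\left(\frac{y-X}H\right)\mathrm dy\asymp\left(\frac TX\right)^{1/2}H=X^{1/2}\,T^{\frac{d-1}{2(d+1)}}.
\end{equation}
For fixed $Q$, formulas like the following one are known (compare \cite{EJV,Ren-Ye}). We give the proof because we need uniformity in $Q$.

\begin{proposition}\label{resonance}
There are non-zero constants $C_\pm$, depending only on $\gamma$, such that
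\[
\sum_m a(m)\,g_\pm(m)=M\left(C_\pm\,b(1)+O\bigl(T^{-1/4}\bigr)\right).
\]
\end{proposition}

\begin{proof}
Put $E=X/(TH)=T^{-d/(d+1)}$, so that $E\leq T^{-1/4}\leq1$. We have $n\cT'(y)=\cT(y)/y\asymp T/X$. When we differentiate $g_\pm$, a derivative which does not fall on the exponential produces a factor $O(1/H)$ in place of a factor of size $T/X$. Hence, for $X\leq y\leq X+H$,
\[
g_\pm^{(n+2)}(y)=\left(\mp\frac{2\pi i\,\cT(y)}y\right)^{n+2}g_\pm(y)+O\!\left(\left(\frac TX\right)^{n+2}E\right).
\]
We insert this and \eqref{riesz-approx} into \eqref{pairing}. The error terms contribute $O(MT^{-1/4})$, and what remains is
\[
(\pm2\pi i)^{n+2}\sum_{m=1}^\infty\frac{b(m)}{m^{\frac32+\frac3{2n}}}\sum_{\nu\in\{+,-\}}c_\nu\int\limits_X^{X+H}\left(\frac{\cT(y)}y\right)^{1/2}W\!\left(\frac{y-X}H\right)e\bigl(n(\nu m^{1/n}\mp1)\cT(y)\bigr)\dd y.
\]
The term with $m=1$ and $\nu=\pm$ equals $C_\pm b(1)M$, where $C_\pm=(\pm2\pi i)^{n+2}c_\pm$. In every other term $|\nu m^{1/n}\mp1|\geq2^{1/n}-1$, so the derivative of the phase is monotonic and $\gg T/X$. By the first derivative test the integral is then $\ll(T/X)^{1/2}X/T\asymp ME$. The sum over $m$ converges absolutely, and the proof is complete.
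\end{proof}

\noindent Taking linear combinations in case (B), we obtain the following.

\begin{corollary}\label{periodic}
Let $n=d=2$, $Q=q^2$ and $X\geq q^2$, so that $T=\sqrt X/q$ and $M\asymp X^{1/2}T^{1/6}$. Let $K(m)=\sum_{c\in\mathbb Z_q^\times}k_c\,e(mc/q)$ with complex coefficients $k_c$. Then
\[
\sum_m\lambda(m)K(m)\,g_\pm(m)=M\left(i^\kappa C_\pm\sum_{c\in\mathbb Z_q^\times}k_c\,e\!\left(-\frac{\overline c}q\right)+O\Biggl(T^{-1/4}\sum_{c\in\mathbb Z_q^\times}|k_c|\Biggr)\right).
\]
In particular, there is a constant $T_0\geq1$ depending only on $f$ such that, for $T\geq T_0$ and every subset $\mathscr C\subset\mathbb Z_q^\times$,
\begin{equation}\label{kloosterman-lower}
\left|\sum_m\lambda(m)K_{\mathscr C}(m)\,g_\pm(m)\right|\gg|\mathscr C|\,M,\qquad\text{where}\quad K_{\mathscr C}(m):=\sum_{c\in\mathscr C}e\!\left(\frac{mc+\overline c}q\right).
\end{equation}
\end{corollary}

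\noindent The next lemma replaces the resonating phase by any phase with the same derivatives of orders $2,\ldots,d$ at $X$. At the same time it removes the smooth weight.

\begin{lemma}\label{transfer}
Let $B\geq0$, and let $\Phi\colon[1,\infty)\to\mathbb R$ be smooth on $[X,2X]$. Suppose that for one choice of sign
\[
\Phi^{(j)}(X)=\mp n\cT^{(j)}(X)\quad(2\leq j\leq d),\qquad|\Phi^{(d+1)}(y)|\leq BTX^{-d-1}\quad(X\leq y\leq2X).
\]
Put $\beta_0=\mp n\cT'(X)-\Phi'(X)$. Then for every complex sequence $z(m)$ and every $x\geq2X$,
\begin{equation}\label{transfer-1}
\sum_m z(m)\,g_\pm(m)\ll_B\int\limits_{-\infty}^\infty\left|\sum_{m\leq x}z(m)\,e\!\left(\Phi(m)+\left(\beta_0+\frac\xi H\right)m\right)\right|\frac{\mathrm d\xi}{1+\xi^2},
\end{equation}
and also
\begin{equation}\label{transfer-2}
\sum_m z(m)\,g_\pm(m)\ll_B\max_{X\leq y\leq2X}\left|\sum_{m\leq y}z(m)\,e\bigl(\Phi(m)+\beta_0m\bigr)\right|.
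\end{equation}
\end{lemma}

\begin{proof}
For $0\leq u\leq1$ define
\[
R(u):=\mp n\cT(X+Hu)-\Phi(X+Hu)-\beta_0(X+Hu).
\]
The derivatives of $R$ of orders $1,\ldots,d$ vanish at $u=0$, and $R^{(d+1)}(u)\ll_BT(H/X)^{d+1}=1$. Hence $R'$ and $R''$ are $O_B(1)$ on $[0,1]$. The function $V(u):=W(u)e(R(u))$, extended by zero, is smooth. It satisfies $V,V',V''\ll_B1$, and therefore $\widehat V(\xi)\ll_B(1+\xi^2)^{-1}$. By construction,
\[
g_\pm(y)=e\bigl(\Phi(y)+\beta_0y\bigr)\,V\!\left(\frac{y-X}H\right)\qquad(y\geq1).
\]
As $g_\pm$ vanishes beyond $2X$, we may restrict the sum on the left of \eqref{transfer-1} to $m\leq x$. Fourier inversion for $V$ then gives \eqref{transfer-1}, and partial summation gives \eqref{transfer-2}.
\end{proof}

\section{$\Omega$-results for polynomial phases on $\mathrm{GL}_n$}

\noindent The first two theorems need only the untwisted resonance.

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
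We work in case (A) with $X=x/2$, so that $T\asymp x^{1/n}$ and $|b(1)|=1$. For large $x$, Proposition \ref{resonance} and \eqref{M-size} give
\[
\left|\sum_m\lambda_\pi(m)\,g_+(m)\right|\gg M\asymp x^{\frac12+\frac{d-1}{2n(d+1)}}.
\]
Let $\Phi$ be the Taylor polynomial of degree $d$ of $-n\cT(y)$ at $y=X$. Lemma \ref{transfer} applies with $B=0$ and $\beta_0=0$. By \eqref{transfer-1} there is a real number $\xi$ for which the polynomial $P(y)=\Phi(y)+\xi y/H$ has the required property. For $n=d=2$ the exponent is $7/12$, and the constant term of $P$ does not affect the modulus of the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moments}]
Take $n=d=2$ and $q=1$, so that $\cT(y)=\sqrt y$. For $X\in[x/4,x/2]$ put $\alpha=X^{-3/2}/4$ and $\Phi(y)=\alpha y^2$. Then $\Phi''(X)=-2\cT''(X)$, while $M\asymp x^{7/12}$ and $H\asymp x^{5/6}$. Proposition \ref{resonance}, the estimate \eqref{transfer-1} and H\"older's inequality yield
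\[
x^{7p/12}\ll_p\int\limits_{-\infty}^\infty\left|S\!\left(x;\alpha,\beta_0+\frac\xi H\right)\right|^p\frac{\mathrm d\xi}{1+\xi^2}\ll H\int\limits_0^1|S(x;\alpha,\beta)|^p\dd\beta.
\]
In the last step we used periodicity in $\beta$ and the bound $\sum_{\ell\in\mathbb Z}(1+H^2(\beta+\ell)^2)^{-1}\ll1$. As $X$ runs through $[x/4,x/2]$, the number $\alpha$ runs through a subinterval of $[0,1]$ of length $\asymp x^{-3/2}$. Integrating over it gives the lower bound $x^{7p/12-5/6-3/2}$, as claimed.
\end{proof}

\section{$\Omega$-results with a fixed non-linear term}

\noindent In the rest of the paper $n=d=2$ and $Q=q^2$. Then $\cT(y)=\sqrt y/q$, and
\begin{equation}\label{second-derivative}
\mp2\cT''(X)=\pm\frac T{2X^2}=\pm\frac1{2qX^{3/2}}.
\end{equation}
When the non-linear part of the phase is prescribed, we satisfy the hypothesis of Lemma \ref{transfer} by choosing $q$ and $X$.

\begin{proposition}\label{prescribed}
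Let $q$ be a positive integer, and suppose that $T=\sqrt X/q\geq T_0$. Let $\Phi\colon[1,\infty)\to\mathbb R$ be smooth on $[X,2X]$, with
\[
|\Phi''(X)|=\frac1{2qX^{3/2}}\qquad\text{and}\qquad|\Phi'''(y)|\leq\frac T{X^3}\quad(X\leq y\leq2X).
\]
Then for every $x\geq2X$,
\begin{equation}\label{prescribed-1}
\max_{\beta\in\mathbb R}\left|\sum_{m\leq x}\lambda(m)\,e\bigl(\Phi(m)+\beta m\bigr)\right|\gg X^{1/2}T^{1/6}.
\end{equation}
If $\psi$ is any function on $\mathbb Z$ with period $q$ and $|\psi|=1$, then
\begin{equation}\label{prescribed-2}
\max_{\beta\in\mathbb R}\left|\sum_{m\leq x}\lambda(m)\,\psi(m)\,e\bigl(\Phi(m)+\beta m\bigr)\right|\gg\left(\frac{\varphi(q)}q\right)^{1/2}X^{1/2}T^{1/6}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{second-derivative}, Lemma \ref{transfer} applies with $B=1$ for one of the two signs, and we fix that sign. The bound \eqref{prescribed-1} follows from \eqref{kloosterman-lower} with $\mathscr C=\{1\}$ and from \eqref{transfer-1} with $z(m)=\lambda(m)e(m/q)$.

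For \eqref{prescribed-2} we take $\mathscr C=\mathbb Z_q^\times$ and expand the Kloosterman sum as
\[
K_{\mathscr C}(m)=\psi(m)\sum_{j\bmod q}v_j\,e\!\left(\frac{jm}q\right).
\]
Two applications of Parseval's identity give
\[
\sum_{j\bmod q}|v_j|^2=\frac1q\sum_{m\bmod q}|K_{\mathscr C}(m)|^2=\varphi(q),
\]
so that $\sum|v_j|\leq(q\varphi(q))^{1/2}$. By \eqref{kloosterman-lower} there is a residue class $j$ with
\[
\left|\sum_m\lambda(m)\,\psi(m)\,e\!\left(\frac{jm}q\right)g_\pm(m)\right|\gg\frac{\varphi(q)\,M}{(q\varphi(q))^{1/2}}.
\]
We finish by applying \eqref{transfer-1} to $z(m)=\lambda(m)\psi(m)e(jm/q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alpha}]
Let $h/q$ be one of the given approximations, and write $\alpha=h/q+\delta$, so that $0<|\delta|\leq q^{-\tau}$. Define $X$ by $4q|\delta|X^{3/2}=1$. Then $q^{\tau-1}\leq4X^{3/2}$, and hence
\[
T=\frac{\sqrt X}q\gg X^{\frac12-\frac3{2(\tau-1)}}.
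\]
Since $\tau>4$, both $X$ and $T$ tend to infinity with $q$. We apply \eqref{prescribed-2} with $\Phi(y)=\delta y^2$, $\psi(m)=e(hm^2/q)$ and $x=2X$. As $q\leq X$, we have $\varphi(q)/q\gg1/\log\log X$. Therefore
\[
\max_{\beta\in\mathbb R}|S(2X;\alpha,\beta)|\gg X^{\frac7{12}-\frac1{4(\tau-1)}}(\log\log X)^{-1/2}
\]
along a sequence of values $X$ tending to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-power}]
Let $\Phi(y)=\eta y^\theta$. The condition on $\Phi''(X)$ in Proposition \ref{prescribed} reads
\[
q=\frac{X^{1/2-\theta}}{2|\eta|\theta(1-\theta)}.
\]
As $X$ runs through $[x/4,x/2]$, the right-hand side covers an interval whose length tends to infinity with $x$. We may therefore choose $X$ in this range so that $q$ is a positive integer. Then $T=2|\eta|\theta(1-\theta)X^\theta$, and this exceeds $T_0$ for large $x$. For $y\geq X$ we have $|\Phi'''(y)|\leq2|\Phi''(X)|/X=T/X^3$. The theorem now follows from \eqref{prescribed-1}.
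\end{proof}

\noindent Proposition \ref{prescribed} does not locate the linear coefficient. To fix it as well, we use a periodic weight for which the main term of Corollary \ref{periodic} can be evaluated exactly.

\begin{proof}[Proof of Theorem \ref{thm-pair}]
For $k\geq2$, let $U_k$ be the set of pairs $(\alpha,\beta)$ such that $|S(x;\alpha,\beta)|>x^{7/12}/\log x$ for some real $x\geq k$. These sets are open. By Baire's theorem it suffices to show that each of them is dense. The points $(h/r,j/r^2)$ with $r$ prime and $r\nmid j$ are dense in $\mathbb R^2$, so we only need to show that every such point lies in the closure of $U_k$.

Fix such a point and put $q=r^2$. Write $e(hm^2/r)=\sum_{\ell\bmod r}v_\ell\,e(\ell m/r)$. Then
\[
K(m):=e\!\left(\frac{hm^2}r+\frac{jm}{r^2}\right)=\sum_{\ell\bmod r}v_\ell\,e\!\left(\frac{(j+r\ell)m}q\right),
\]
and every $j+r\ell$ is coprime to $q$. Its inverse modulo $q$ is $\overline j-r\ell\,\overline j^{\,2}$. Consequently
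\[
\sum_{\ell\bmod r}v_\ell\,e\!\left(-\frac{\overline{j+r\ell}}q\right)=e\!\left(-\frac{\overline j}q\right)\sum_{\ell\bmod r}v_\ell\,e\!\left(\frac{\ell\,\overline j^{\,2}}r\right)=e\!\left(-\frac{\overline j}q\right)e\!\left(\frac{h\,\overline j^{\,4}}r\right),
\]
which has modulus one. By Corollary \ref{periodic}, for all $X$ that are large in terms of $r$,
\[
\left|\sum_m\lambda(m)K(m)\,g_+(m)\right|\gg_rX^{7/12}.
\]
Now apply \eqref{transfer-2} with $z(m)=\lambda(m)K(m)$ and $\Phi(y)=\alpha_Xy^2$, where $\alpha_X=1/(4qX^{3/2})$. The number $\beta_0$ in Lemma \ref{transfer} is $\beta_X:=-3/(2q\sqrt X)$. We obtain some $x\in[X,2X]$ with
\[
\left|S\!\left(x;\frac hr+\alpha_X,\frac j{r^2}+\beta_X\right)\right|\gg_rx^{7/12}.
\]
Thus $(h/r+\alpha_X,j/r^2+\beta_X)\in U_k$ for all large $X$. Since $\alpha_X$ and $\beta_X$ tend to zero, the proof is complete.
\end{proof}

\section{Rational phases with cube denominators}

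\noindent The expansion used in Proposition \ref{prescribed} does not exploit any structure of $q$. For cubes the following identity is more efficient, by a factor $q^{1/6}$.

\begin{lemma}\label{cube}
Let $r$ be odd, let $q=r^3$, and let $\mathscr C$ be the set of the $r^2$ classes $c$ modulo $q$ with $c\equiv1\pmod r$. Suppose that $4h\equiv-1\pmod r$. Then
\[
K_{\mathscr C}(m)=G_r\sum_{\ell\bmod r}e\!\left(\frac{\ell(m-1)}r\right)e\!\left(\frac{h(m-1)^2+m+1}q\right),
\]
where $G_r=\sum_{u\bmod r}e(u^2/r)$ has modulus $\sqrt r$.
\end{lemma}

\begin{proof}
Write $c=1+ru$ with $u$ modulo $r^2$. Then $\overline c\equiv1-ru+r^2u^2\pmod q$, so
\[
K_{\mathscr C}(m)=e\!\left(\frac{m+1}q\right)\sum_{u\bmod r^2}e\!\left(\frac{u(m-1)}{r^2}+\frac{u^2}r\right).
\]
Replacing $u$ by $u+r$ multiplies the sum by $e((m-1)/r)$. Hence the sum vanishes unless $m\equiv1\pmod r$, and so does the right-hand side of the asserted identity. If $m=1+rv$, then completing the square shows that the sum equals
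\[
r\sum_{u\bmod r}e\!\left(\frac{u^2+uv}r\right)=r\,G_r\,e\!\left(\frac{hv^2}r\right)=r\,G_r\,e\!\left(\frac{h(m-1)^2}q\right).
\]
This proves the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rational}]
For the first part take $C=T_0^2$ and $X=Cq^2$. Then $T=T_0$ and $H=XT_0^{-1/3}$. It follows that $g_+(y)=w(y/X)$, where
\[
w(u):=W\bigl(T_0^{1/3}(u-1)\bigr)\,e\bigl(-2T_0\sqrt u\bigr)
\]
is smooth, is supported in $[1,2]$, and depends only on $f$. By \eqref{kloosterman-lower}, for the set $\mathscr C$ of Lemma \ref{cube} we have
\[
\left|\sum_m\lambda(m)K_{\mathscr C}(m)\,w\!\left(\frac mX\right)\right|\gg r^2X^{1/2}.
\]
That lemma expresses $K_{\mathscr C}(m)$ as a linear combination of $r$ functions of the form $e((hm^2+jm)/q)$, with coefficients of modulus $\sqrt r$. For at least one of these values of $j$,
\[
\left|\sum_m\lambda(m)\,e\!\left(\frac{hm^2+jm}q\right)w\!\left(\frac mX\right)\right|\gg r^{1/2}X^{1/2}\asymp X^{7/12}.
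\]
Partial summation gives the assertion about $S(x;h/q,j/q)$.

We turn to the second part, in which $r$ is an odd prime and $r\nmid h$. The evaluation of Gauss sums gives
\[
e\!\left(\frac{hm^2+jm}q\right)=\sum_{c\bmod q}k_c\,e\!\left(\frac{mc}q\right),\qquad k_c=\frac\omega{\sqrt q}\,e\!\left(-\frac{\overline{4h}\,(c-j)^2}q\right),
\]
where $|\omega|=1$ and $\omega$ does not depend on $c$.

First consider the $r^2$ classes $c$ which are divisible by $r$. For these the fraction $c/q$ has reduced denominator $q'\leq r^2$, so $\sqrt X/q'\geq r$. We apply \eqref{riesz-approx} and \eqref{pairing} with $Q=q'^2$ and $g(y)=w(y/X)$. Since $g^{(4)}\ll_wX^{-4}$, we get
\[
\sum_m\lambda(m)\,e\!\left(\frac{mc}q\right)w\!\left(\frac mX\right)\ll_wX^{1/2}\left(\frac{\sqrt X}{q'}\right)^{-7/2}\leq X^{1/2}r^{-7/2}.
\]
These classes therefore contribute $O_w(X^{1/2})$ in total.

For the remaining classes we use the exact identity \eqref{riesz-exact} and sum over $c$ before estimating. Lemma \ref{kernel} gives $\mathscr J(z)\ll z^{-5/4}$ for $z\geq1$. By \eqref{pairing}, the contribution of these classes is
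\begin{equation}\label{primitive-part}
\ll_wX^{1/2}\left(\frac{\sqrt X}q\right)^{-7/2}\sup_{m\geq1}\Biggl|\sum_{c\in\mathbb Z_q^\times}k_c\,e\!\left(-\frac{m\overline c}q\right)\Biggr|.
\end{equation}
Replacing $c$ by $c+r^2$ multiplies the summand by
\[
e\!\left(\frac{m\overline c^{\,2}-\overline{2h}\,(c-j)}r\right),
\]
and this factor depends only on $c$ modulo $r$. Hence the sum over a given class modulo $r$ vanishes unless
\[
c^2(c-j)\equiv2hm\pmod r.
\]
At most three classes modulo $r$ satisfy this congruence, and each of them contains $r^2$ classes modulo $q$. The supremum in \eqref{primitive-part} is thus at most $3r^2q^{-1/2}=3q^{1/6}$. Since $X\geq q^2$, this completes the proof.
\end{proof}

\end{document}
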